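\documentclass[10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The Burnside process for arbitrary permutation groups]{The Burnside process for arbitrary permutation groups with applications to sampling unlabeled graphs}
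\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60J10, 60C05, 20B35}
\keywords{Markov chains, mixing times, Burnside process, P\'olya theory, permutation groups, linear codes, unlabeled graphs, parking functions}

\begin{document}

\begin{abstract}
We determine how slowly the Burnside process on $[k]^n$ can mix when the acting group is an arbitrary permutation group of degree $n$. Uniformly in $k\ge2$, the worst-case mixing time is $\exp(\Theta(n/\sqrt k+\log n))$. Over solvable groups it is $\exp(\Theta(n/k+\log n))$. Thus the process is rapidly mixing for all groups exactly when $k=\Omega(n^2/\log^2 n)$, and for all solvable groups exactly when $k=\Omega(n/\log n)$. The upper bounds combine a comparison inequality between a group and a subgroup with a structure theorem for large alternating quotients. As an application of the inequality, we show that the induced action of any permutation group on pairs gives a rapidly mixing process for every $k\ge2$. In particular, the Burnside process on unlabeled graphs mixes in polynomial time from every starting graph.
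\end{abstract}

\maketitle

\section{Introduction}

Many combinatorial objects, such as necklaces, partitions and unlabeled graphs, are orbits of a group action. Forgetting the labels of a uniform labeled object does not give a uniform orbit, because symmetric objects have few labelings. The Burnside process is a Markov chain that removes this bias for any group action. It is useful when its mixing time is small.

In this paper, we bound that mixing time for all permutation groups at once, and we show that the bound is of the right order in the exponent.

\subsection{Burnside Process}

Let $G\le S_n$ act on the set of words $X=[k]^n$ by permuting coordinates. Write $G_x$ for the stabilizer of $x\in X$ and $X_g$ for the set of words fixed by $g\in G$. One step of the {\em Burnside process}, due to Jerrum \cite{Jer93}, has two parts:
\begin{itemize}
\item Given $x$, draw a uniform element $g$ of $G_x$.
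\item Color the cycles of $g$ independently and uniformly, which gives a uniform element $y$ of $X_g$.
\end{itemize}
The transition kernel and stationary distribution are
\[
K(x,y)=\frac1{|G_x|}\sum_{g\in G_x\cap G_y}\frac1{|X_g|}
\quad\text{and}\quad
\pi(x)=\frac{|G_x|}{\sum_{y}|G_y|}.
\]
All orbits have the same mass under $\pi$. Recording only the orbit gives the {\em lumped} process.

Jerrum proved rapid mixing for some special groups and asked whether it holds for all of them. Goldberg and Jerrum \cite{GJ02} showed that it does not when the alphabet is fixed. Later work has treated one group at a time. Feng and Paguyo \cite{FP26} recently showed that for $G=S_n$ the mixing time is $\Theta(\log n)$ when $k$ grows like a power of $n$, which proved a conjecture of Diaconis \cite{Dia05}. They also point out that the analysis for general groups is open. The general bounds they record are those of Chen \cite{Che06}, of order $|G|$ for the process and $|X|$ for the lumped process. Neither improves as $k$ grows.

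\subsection{Arbitrary Permutation Groups and Main Results}

Let $\lambda_2$ be the second largest eigenvalue of $K$, and define the {\em relaxation time} and the {\em mixing time} by
\[
T(G)=\frac1{1-\lambda_2}
\quad\text{and}\quad
t_{\mix}(G)=\min\Big\{t:\max_x\|K^t(x,\cdot)-\pi\|_{\TV}\le\tfrac14\Big\}.
\]
They agree up to a factor $O(n^2)$; see Lemma~\ref{lem:mix}. Let $T_{\max}(n,k)$ be the maximum of $T(G)$ over all $G\le S_n$, and let $T_{\sol}(n,k)$ be the maximum over solvable $G\le S_n$.

\begin{theorem}\label{thm:main}
For all $n,k\ge2$,
\[
\frac14\max\Big\{n,\ \exp\Big(\frac{n}{500\sqrt k}\Big)\Big\}\le T_{\max}(n,k)\le n^6\exp\Big(\frac{20n}{\sqrt k}\Big).
\]
Consequently, as $n\to\infty$, uniformly in $k\ge2$,
\[
\max_{G\le S_n}t_{\mix}(G)=\exp\Big(\Theta\Big(\frac n{\sqrt k}+\log n\Big)\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:solvable}
For all $n,k\ge2$,
\[
\frac14\max\Big\{n,\ \exp\Big(\frac{n}{108k}\Big)\Big\}\le T_{\sol}(n,k)\le n^6\exp\Big(\frac{16n}{k}\Big),
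\]
and the lower bound is attained by abelian groups. Consequently, the largest mixing time of a solvable group is $\exp(\Theta(n/k+\log n))$.
\end{theorem}

Both theorems also hold for the lumped process. They answer Jerrum's question for every growth rate of the alphabet.

\begin{corollary}\label{cor:threshold}
Let $k=k_n\ge2$. The mixing time is bounded by one polynomial in $n$ for all $G\le S_n$ if and only if $k=\Omega(n^2/\log^2n)$. It is so bounded for all solvable $G\le S_n$ if and only if $k=\Omega(n/\log n)$.
\end{corollary}

In the regime $k=\Theta(n)$ of Diaconis' conjecture, the symmetric group mixes in $\Theta(\log n)$ steps \cite{FP26}, every solvable group mixes in polynomially many steps, and the worst group needs $e^{\Theta(\sqrt n)}$ steps. The square root comes from the birthday problem. A set of about $\sqrt k$ coordinates has a repeated color, and hence an odd symmetry, with constant probability. The slowest groups couple the signs of $n/\sqrt k$ such sets through a linear code.

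\subsection{Application to Unlabeled Graphs and Parking Functions}

The classical example of P\'olya theory is the action of $S_m$ on the $\binom m2$ pairs of vertices. For $k=2$, the Burnside process picks a random automorphism of the current graph and then a random graph having that automorphism. Our comparison inequality shows that actions of this kind are rapidly mixing for every group and every alphabet.

\begin{theorem}\label{thm:graphs}
There is an absolute constant $C$ with the following property. Let $k\ge2$ and $2\le r<m$, let $G$ be any subgroup of $S_m$, and let $\Omega$ be a $G$-invariant family of subsets of $[m]$ that contains all $r$-subsets. Then the Burnside process on $[k]^\Omega$ satisfies
\[
T(G)\le Cm^{r+5}.
\]
In particular, the Burnside process on graphs with $m$ vertices has mixing time $O(m^9)$.
\end{theorem}

This also covers edge-colored graphs and uniform hypergraphs. To our knowledge, no polynomial bound was known for graphs.

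Feng and Paguyo use the action of $S_n$ on the set $\PF_n$ of parking functions to sample Catalan structures. Their reduction to words works for any subgroup and gives the following.

\begin{corollary}\label{cor:parking}
The Burnside process on $\PF_n$ has relaxation time $O(n^6)$ for every solvable $G\le S_n$. Its largest relaxation time over all $G\le S_n$ is $e^{\Theta(\sqrt n)}$.
\end{corollary}

\subsection{Outline}

Section~\ref{sec:survey} reviews related work. Section~\ref{sec:prelim} sets up the Dirichlet forms and states the results we quote. Section~\ref{sec:compare} proves the comparison inequality and treats wreath products. Section~\ref{sec:alt} shows that a large alternating quotient with small support nearly splits off as a direct factor. Section~\ref{sec:bounds} proves Theorems~\ref{thm:main} and~\ref{thm:solvable}, and Section~\ref{sec:apps} proves the applications.

\section{Fast and Slow Burnside Processes}\label{sec:survey}

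In this section, we describe the earlier work on which our arguments draw and what remains open.

\subsection{Rapid Mixing}

The process for $G=S_n$ was studied by Aldous \cite{AF02} and Diaconis \cite{Dia05}, and then in \cite{DZ23,DLR25,FP26}. Other actions that have been studied include those giving set partitions \cite{Pag26} and integer partitions and contingency tables \cite{DH25}. These works use explicit descriptions of the stabilizers, which are not available for a general group or for graphs. Unlabeled graphs can be sampled by other methods \cite{DW83,Wor87}. The content of Theorem~\ref{thm:graphs} is that the general-purpose chain also succeeds, however symmetric the starting graph is.

\subsection{Slow Mixing}

The examples of \cite{GJ02} make the Burnside process imitate the Swendsen--Wang dynamics at the first-order phase transition used by Gore and Jerrum \cite{GoJ99}. Later, Goldberg and Jerrum \cite{GJ13} used groups built from binary linear codes to relate orbit counting to weight enumerators. Our lower bounds use the same two ideas, a first-order transition and a code. The new point is to apply the code to the signs of permutations of blocks, and to tune the block size to $k$.

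\subsection{Methods and Limitations}

The upper bounds descend a chain of subgroups. As in the isomorphism algorithms of Luks \cite{Luk82} and Babai \cite{Bab16}, alternating quotients are the obstacle, and we use Babai's unaffected stabilizers lemma to handle them. The upper bound in Theorem~\ref{thm:main} depends on the classification of finite simple groups through this lemma and a base size bound. The other bounds in Theorems~\ref{thm:main}, \ref{thm:solvable} and~\ref{thm:graphs} do not. The proof of Theorem~\ref{thm:graphs} distinguishes vertices by degree statistics, in the spirit of Babai, Erd\H{o}s and Selkow \cite{BES80}.

Our bounds count transitions and ignore the cost of sampling from $G_x$. We have not optimized the constants or the polynomial factors. We also do not characterize the groups that mix rapidly for a fixed $k$. In particular, we leave open whether all primitive groups do.

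\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Definitions}

Throughout, $k\ge2$, the set $\Omega$ has $n$ points, $G\le\Sym(\Omega)$, and $X=[k]^\Omega$. We write $\ell(g)$ for the number of cycles of $g$, so that $|X_g|=k^{\ell(g)}$. The stabilizer of a point $i$ is $G_i$, and the pointwise stabilizer of $S\subseteq\Omega$ is $G_{(S)}$. A {\em base} is a set $S$ with $G_{(S)}=1$. Permutations act on the left. The letter $C$ denotes positive absolute constants, which may change from line to line.

\subsection{Markov Chains and Mixing Times}

For $f:X\to\R$, let $f_g$ be the average of $f$ over $X_g$, and put
\[
\|f\|_G^2=\sum_{x\in X}|G_x|f(x)^2=\sum_{g\in G}\sum_{x\in X_g}f(x)^2,\qquad
\Vc_G(f)=\min_{a\in\R}\|f-a\|_G^2,
\]
\[
\Ec_G(f)=\sum_{g\in G}\sum_{x\in X_g}(f(x)-f_g)^2.
\]
In the inner product of $\|\cdot\|_G$ we have $\langle f,Kf\rangle=\sum_g|X_g|f_g^2$. Hence $K$ is positive semidefinite and $\Ec_G(f)=\langle f,(I-K)f\rangle$. Therefore $T(G)\ge1$ is the least constant such that
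\[
\Vc_G(f)\le T(G)\,\Ec_G(f)\qquad\text{for all }f.
\]
The trivial group has $T=1$. If $G_1$ and $G_2$ act on disjoint sets, then the kernel for $G_1\times G_2$ is the tensor product of the two kernels, so
\begin{equation}\label{eq:product}
T(G_1\times G_2)=\max\{T(G_1),T(G_2)\}.
\end{equation}
In particular, adding fixed points to $\Omega$ does not change $T(G)$.

\begin{lemma}\label{lem:mix}
We have $(T(G)-1)\log2\le t_{\mix}(G)\le Cn^2\,T(G)$.
\end{lemma}

\begin{proof}
Since $\pi(x)\ge(k^n|G|)^{-1}$, the standard spectral bounds \cite[Chapter~12]{LP17} give
\begin{equation}\label{eq:spectral}
(T(G)-1)\log 2\le t_{\mix}(G)\le\lceil T(G)\log(4k^n|G|)\rceil.
\end{equation}
This suffices when $k<30n^4$.

Suppose that $k\ge30n^4$, and write the trajectory as $x_0,g_1,x_1,g_2,\ldots$. Call step $s$ {\em clean} if $x_s$ gives distinct colors to the cycles of $g_s$. This fails with probability at most $n^2/(2k)$. After a clean step, $g_{s+1}$ fixes every fixed point of $g_s$. Moreover, a uniform element of any subgroup of $S_n$ fixes a given point with probability at least $1/n$. With $t=3n^2$, it follows that
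\[
\Prob(g_{t+1}\ne1)\le\frac{tn^2}{2k}+n(1-1/n)^t\le\frac1{10}.
\]
Given $g_{t+1}=1$, the word $x_{t+1}$ is uniform. So from any start its law is within $1/10$ of uniform, and the same is then true of $\pi$. Hence $t_{\mix}(G)\le3n^2+1$.
\end{proof}

For lower bounds we use the dual chain $g\to x\to g'$ on $G$, studied in \cite{Fen25}. It is reversible with respect to $\pi^*(g)\propto k^{\ell(g)}$.

\begin{lemma}\label{lem:bottleneck}
Let $A\subseteq G$ be a nonempty union of conjugacy classes with $\pi^*(A)\le1/2$. Suppose that the dual chain, started from $\pi^*(\cdot\mid A)$, leaves $A$ in one step with probability at most $\epsilon$. Then the Burnside process and the lumped process both have relaxation time at least $1/(2\epsilon)$.
\end{lemma}

\begin{proof}
We may assume $\epsilon<1/2$. Let $P:L^2(\pi^*)\to L^2(\pi)$ be the operator that averages over $G_x$. Then $K=PP^*$, and the dual kernel is $P^*P$. The function $F=\mathbf1_A-\pi^*(A)$ satisfies
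\[
\|PF\|^2=\langle F,P^*PF\rangle\ge\Big(1-\frac{\epsilon}{1-\pi^*(A)}\Big)\|F\|^2\ge(1-2\epsilon)\|F\|^2 .
\]
So $f=PF$ is nonzero, has mean zero, and is constant on orbits. By Cauchy--Schwarz,
\[
\langle f,Kf\rangle=\|P^*PF\|^2\ge\frac{\|f\|^4}{\|F\|^2}\ge(1-2\epsilon)\|f\|^2.\qedhere
\]
\end{proof}

\subsection{Auxiliary Results}

We quote four results.

\begin{theorem}[Base sizes]\label{thm:base}
A primitive group of degree $m$ that does not contain $A_m$ has a base of size at most $\max\{\sqrt m,25\}$ \cite{HLM19}. A solvable primitive group has a base of size at most $4$ \cite{Ser96}.
\end{theorem}

\begin{theorem}[{\cite[Theorems~5.2A and~5.2B]{DM96}}]\label{thm:index}
Let $m>25$, let $P$ be $A_m$ or $S_m$, and let $J\le P$ be a subgroup not containing $A_m$. Then $[P:J]\ge m$. If $[P:J]<\binom m2$, then $J$ has exactly one fixed point in $[m]$.
\end{theorem}

Let $\phi:G\to S_m$ be a homomorphism whose image contains $A_m$. A point $i\in\Omega$ is {\em affected} if $\phi(G_i)$ does not contain $A_m$. The affected points form a union of orbits.

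\begin{theorem}[Unaffected stabilizers lemma \cite{Bab16}]\label{thm:babai}
Let $U$ be the set of unaffected points. If $m>\max\{8,2+\log_2|\Omega|\}$, then $\phi(G_{(U)})$ contains $A_m$.
\end{theorem}

\begin{theorem}[Littlewood--Offord inequality; see \cite{Rog61}]\label{thm:LO}
Let $\eta_1,\ldots,\eta_s$ be independent Bernoulli variables with mean $p\in[1/3,1/2]$, and let $a_1,\ldots,a_s$ be positive integers. Then $\sum_ia_i\eta_i$ takes each value with probability at most $C/\sqrt s$.
\end{theorem}

\section{Comparison Inequalities}\label{sec:compare}

\subsection{Passing to a Subgroup}

A direct comparison of $G$ with a subgroup loses a factor equal to the index. Along a chain of subgroups these losses multiply to $|G|$. The next lemma makes the index an additive term, and replaces the factor by an average that is often close to $1$.

\begin{lemma}\label{lem:subgroup}
Let $H\le G$ have index $d$, and set
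\[
\rho(G,H)=\max_{h\in H}\ \frac1{|X_h|}\sum_{x\in X_h}[G_x:H_x].
\]
Then
\begin{equation}\label{eq:index}
T(G)\le d\,T(H)
\end{equation}
and
\begin{equation}\label{eq:key}
\sqrt{T(G)}\le\sqrt{\rho(G,H)\,T(H)}+\sqrt d.
\end{equation}
\end{lemma}

\begin{proof}
Put $R(x)=[G_x:H_x]$, so that $R(x)\le d$. We have $\Vc_G\le d\,\Vc_H$ and $\Ec_H\le\Ec_G$, which gives \eqref{eq:index}. Next,
\[
\|f\|_G^2=\sum_{h\in H}\sum_{x\in X_h}R(x)f(x)^2.
\]
Write $f(x)=f_h+(f(x)-f_h)$ in each term. Minkowski's inequality and then Jensen's inequality give
\[
\|f\|_G\le\Big(\rho(G,H)\sum_{h\in H}|X_h|f_h^2\Big)^{1/2}+\big(d\,\Ec_H(f)\big)^{1/2}
\le\sqrt{\rho(G,H)}\,\|f\|_H+\sqrt{d\,\Ec_H(f)}.
\]
Subtract from $f$ the constant that makes $\|f\|_H^2=\Vc_H(f)$. Then \eqref{eq:key} follows from $\Vc_H\le T(H)\Ec_H$ and $\Ec_H\le\Ec_G$.
\end{proof}

\begin{corollary}\label{cor:blocks}
Suppose that $G$ permutes $m$ disjoint nonempty subsets of $\Omega$, called blocks, and that the induced group has a base of size $s\le m$. Let $N$ be the kernel of this action. Then
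\[
\sqrt{T(G)}\le\Big(1+\frac mk\Big)^{s/2}\big(\sqrt{T(N)}+n^2\big).
\]
\end{corollary}

\begin{proof}
Let $H$ be the setwise stabilizer of a block $B$. Then $[G:H]\le m$, and $[G_x:H_x]$ is the size of the $G_x$-orbit of $B$. A block $B'\ne B$ can lie in this orbit only if $x$ has the same color counts on $B$ and on $B'$.

Fix $h\in H$ and let $x\in X_h$ be uniform. The block $B$ is a union of cycles of $h$. Condition on the colors of all cycles except one cycle inside $B$. This determines the counts on $B'$, and the $k$ choices for the last cycle give $k$ different count vectors on $B$. So the counts agree with probability at most $1/k$. Hence $\rho(G,H)\le1+m/k$.

Now stabilize the $s$ blocks of the base one at a time, applying \eqref{eq:key} at each stage. The chain ends at $N$, and the additive terms sum to $s\sqrt m\le n^2$ before the factors are applied.
\end{proof}

\subsection{Single-Site Updates and Wreath Products}

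We need a second form that is stable under both enlarging and shrinking the group. For $i\in\Omega$, let $A_if(x)$ be the average of $f$ over the $k$ words that agree with $x$ away from $i$. Define
\[
\Dc_G(f)=\sum_{i\in\Omega}\sum_{x\in X}|G_x\cap G_i|\,\big(f(x)-A_if(x)\big)^2,
\]
and let $\tau(G)$ be the least constant such that $\Vc_G\le\tau(G)\Dc_G$.

\begin{lemma}\label{lem:tau}
If $H\le G$ has index $d$, then $T(H)\le nd\,\tau(G)$.
\end{lemma}

\begin{proof}
We have $\Vc_H\le\Vc_G$ and $\Dc_G\le d\,\Dc_H$. Also,
\[
\Dc_H(f)=\sum_{h\in H}\ \sum_{i:\,h(i)=i}\ \sum_{x\in X_h}\big(f(x)-A_if(x)\big)^2\le n\,\Ec_H(f),
\]
because $A_i$ is a conditional expectation for the uniform measure on $X_h$ whenever $h(i)=i$.
\end{proof}

\begin{proposition}\label{prop:wreath}
Let $H\le\Sym(B)$, and let $W=H\wr S_s$ act on $B\times[s]$. Then $\tau(W)\le s^2|H|$.
\end{proposition}

\begin{proof}
Write $x=(x_1,\ldots,x_s)$ with $x_j\in Y=[k]^B$, and let $x_{-j}$ denote $x$ with $x_j$ removed. Let $q$ be the number of $H$-orbits on $Y$. Let $w(x_{-j})$ be the order of the stabilizer of $x_{-j}$ in $H\wr S_{s-1}$, and let $n_o$ be the number of entries of $x_{-j}$ in the orbit $o$. If $x_j\in o$, then
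\begin{equation}\label{eq:urn}
|W_x|=w(x_{-j})\,|H_{x_j}|\,(1+n_o)\le s|H|\,w(x_{-j}).
\end{equation}
So under $\pi$, given $x_{-j}$, the entry $x_j$ is a uniform element of an orbit $o$ chosen with probability $(1+n_o)/(q+s-1)$.

Consider the Gibbs sampler that resamples a uniformly chosen entry. Changing one entry changes the conditional law of any other by at most $1/(q+s-1)$ in total variation. Two states that differ in one entry can thus be coupled so that their expected Hamming distance after one step is at most
\[
1-\frac1s+\frac{s-1}{s(q+s-1)}=1-\frac{q}{s(q+s-1)}\le1-\frac1{s^2}.
\]
By path coupling \cite[Chapters~13 and~14]{LP17}, its spectral gap is at least $s^{-2}$. Together with \eqref{eq:urn}, this gives
\begin{align*}
\Vc_W(f)&\le s\sum_{j=1}^s\sum_{x_{-j}}\min_a\sum_{x_j\in Y}|W_x|(f(x)-a)^2\\
&\le s^2|H|\sum_{j=1}^s\sum_{x_{-j}}w(x_{-j})\min_a\sum_{x_j\in Y}(f(x)-a)^2.
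\end{align*}
By the Efron--Stein inequality on $Y$, the last minimum is at most $\sum_{i\in B\times\{j\}}\sum_{x_j}(f(x)-A_if(x))^2$. Finally, $w(x_{-j})\le|W_x\cap W_i|$ for $i\in B\times\{j\}$.
\end{proof}

\section{Large Alternating Quotients}\label{sec:alt}

Corollary~\ref{cor:blocks} is too weak when $G$ induces $A_m$ or $S_m$ on many small blocks. This section shows that $G$ is then close to a direct product in which one factor is close to a wreath product.

Throughout the section, $G$ permutes disjoint blocks $\Delta_1,\ldots,\Delta_m$ of size $b$, with union $\Delta$. We set
\[
M=G_{(\Omega\setminus\Delta)}\quad\text{and}\quad N=G_{(\Delta)},
\]
and we assume that
\begin{equation}\label{eq:hyp}
m>25,\qquad b<m/4,\qquad M\text{ induces at least }A_m\text{ on the blocks.}
\end{equation}
For $J\subseteq[m]$, let $M[J]$ consist of the elements of $M$ that fix every point outside $\bigcup_{j\in J}\Delta_j$. The first lemma adapts a classical commutator argument; see \cite[Section~3.3]{DM96}.

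\begin{lemma}\label{lem:three}
Every $3$-cycle of blocks is induced by an element of $M$ supported on those three blocks.
\end{lemma}

\begin{proof}
Let $u=\max\{b+1,5\}$, so that $2u\le m$. We claim that $M[J]$ induces at least $\Alt(J)$ whenever $|J|\ge u$. This holds for $J=[m]$. Suppose that it holds for $J\cup\{j\}$, where $j\notin J$ and $|J|\ge u$. Let $Q$ be the preimage of $\Alt(J)$ in $M[J\cup\{j\}]$. The kernel of the action of $Q$ on $\Delta_j$ lies in $M[J]$ and has index at most $b!<|J|!/2$ in $Q$. Its image is therefore a nontrivial normal subgroup of the simple group $\Alt(J)$. The claim follows by downward induction.

Given distinct $j,j_1,j_2$, choose sets $J_1\ni j_1$ and $J_2\ni j_2$ of size $u$ with $J_1\cap J_2=\{j\}$. Choose $\alpha\in M[J_1]$ and $\beta\in M[J_2]$ with $\alpha\Delta_j=\Delta_{j_1}$ and $\beta\Delta_j=\Delta_{j_2}$. If $D$ is the set of points moved by both $\alpha$ and $\beta$, then $\alpha\beta\alpha^{-1}\beta^{-1}$ is supported on $D\cup\alpha D\cup\beta D$. Here $D\subseteq\Delta_j$. On blocks, the supports of $\alpha$ and $\beta$ meet only in $j$, so the commutator induces a $3$-cycle on $j,j_1,j_2$. Its inverse induces the other one.
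\end{proof}

\begin{proposition}\label{prop:split}
Under \eqref{eq:hyp}, we have $[G:M\times N]\le2(b!)^2$ and $T(M)\le2n^4(b!)^4$. Consequently,
\[
\sqrt{T(G)}\le2(b!)^3\big(\sqrt{T(N)}+n^2\big).
\]
\end{proposition}

\begin{proof}
Let $L\cong G/N$ be the group induced by $G$ on $\Delta$. We regard $M$ as a normal subgroup of $L$, so that $[G:M\times N]=[L:M]$. Let $L'=L_{(\Delta_m)}$ and $M'=M\cap L'$. Then
\begin{equation}\label{eq:reference}
[L:L']\le m\,b!\quad\text{and}\quad[M:M']\le m\,b!.
\end{equation}
By Lemma~\ref{lem:three}, $L'$ is transitive on $\Delta_1,\ldots,\Delta_{m-1}$. Identify these blocks with $\Delta_1$ by means of elements of $L'$. The stabilizer in $L'$ of each of them then induces on it the same group $H\le S_b$, and
\[
M'\le L'\le W:=H\wr S_{m-1}.
\]

We claim that
\begin{equation}\label{eq:order}
|M|\ge|H|^{m-2}\,m!/2.
\end{equation}
Fix $2\le j\le m-1$ and $h\in H$. Choose $g\in L'$ that stabilizes $\Delta_j$ and induces $h$ there. After multiplying $g$ on the left by an element from Lemma~\ref{lem:three} whose support avoids $\Delta_j\cup\Delta_m$, we may assume that $g$ also stabilizes $\Delta_1$. Let $\sigma\in M[\{1,j,m\}]$ induce a $3$-cycle with $\sigma\Delta_m=\Delta_j$, and put
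\[
\gamma=g\sigma g^{-1}\sigma^{-1}.
\]
Then $\gamma\in M$, since $M$ is normal in $L$. As $g$ stabilizes $\Delta_1$, $\Delta_j$ and $\Delta_m$, the element $\gamma$ is supported on these three blocks and stabilizes each of them. On $\Delta_j$ it acts as $h$, because $\sigma^{-1}$ maps $\Delta_j$ to $\Delta_m$, where $g$ is trivial. Letting $j$ and $h$ vary, we see that the kernel of the action of $M$ on blocks induces a group containing $H^{m-2}$ on $\Delta_2\cup\dots\cup\Delta_{m-1}$. This proves \eqref{eq:order}.

Since $|W|=|H|^{m-1}(m-1)!$, equations \eqref{eq:reference} and \eqref{eq:order} show that both $[L:M]$ and $[W:M']$ are at most
\[
\frac{m\,b!\,|W|}{|M|}\le2\,b!\,|H|\le2(b!)^2.
\]
By \eqref{eq:index}, Lemma~\ref{lem:tau} and Proposition~\ref{prop:wreath},
\[
T(M)\le m\,b!\;T(M')\le m\,b!\cdot2n(b!)^2\cdot m^2b!\le2n^4(b!)^4.
\]
Finally, \eqref{eq:index} and \eqref{eq:product} give $T(G)\le2(b!)^2\max\{T(M),T(N)\}$, which implies the last assertion.
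\end{proof}

\section{Mixing and Spectral Bounds}\label{sec:bounds}

\subsection{Upper Bounds}

We measure progress down a chain of subgroups by the potential
\[
\Phi(G)=\sum_{O}\big(|O|-\sqrt{|O|}\big),
\]
where $O$ runs over the orbits of $G$ on $\Omega$. We have $\Phi(1)=0$ and $0\le\Phi(G)\le n$. Splitting an orbit decreases $\Phi$.

\begin{lemma}\label{lem:drop}
Let $N\le G$ and $m\ge2$. Let $\Delta$ be a $G$-invariant set of size $mb$, with $b$ real. Suppose that each $G$-orbit $O\subseteq\Delta$ splits into $N$-orbits of size at most $|O|/m$. Then $\Phi(G)-\Phi(N)\ge m\sqrt b/4$.
\end{lemma}

\begin{proof}
The $N$-orbits $O'\subseteq O$ satisfy $\sum\sqrt{|O'|}\ge|O|/\sqrt{|O|/m}=\sqrt{m|O|}$. Hence
\[
\Phi(G)-\Phi(N)\ge(\sqrt m-1)\sum_{O\subseteq\Delta}\sqrt{|O|}\ge(\sqrt m-1)\sqrt{mb}\ge\frac{m\sqrt b}4.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:step}
Every $G\ne1$ has a subgroup $N$, with more orbits on $\Omega$ than $G$, such that
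\begin{equation}\label{eq:step}
\sqrt{T(G)}\le\exp\Big(\frac{10(\Phi(G)-\Phi(N))}{\sqrt k}\Big)\big(\sqrt{T(N)}+n^2\big).
\end{equation}
If $G$ is solvable, the same holds with $8/k$ in place of $10/\sqrt k$.
\end{proposition}

\begin{proof}
Let $O_1$ be a largest orbit. Partition it into $m\ge2$ blocks, possibly singletons, on which $G$ acts primitively. Let $\phi:G\to S_m$ be this action, with kernel $N_0$. Lemma~\ref{lem:drop}, applied to $O_1$, gives $\Phi(G)-\Phi(N_0)\ge m/4$. We will use the inequality $\log(1+u)\le\min\{u,\sqrt u\}$ for $u\ge0$.

If $G$ is solvable, then $\phi(G)$ has a base of size $s\le4$. The factor in Corollary~\ref{cor:blocks} is then at most $e^{2m/k}$, so $N=N_0$ works. For general $G$ there are three cases.

\smallskip
\noindent{\em Case 1: $m\le25$, or $\phi(G)$ does not contain $A_m$.} By Theorem~\ref{thm:base}, $\phi(G)$ has a base of size $s\le5\sqrt m$. Then
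\[
\frac s2\log\Big(1+\frac mk\Big)\le\frac{5m}{2\sqrt k}\le\frac{10(\Phi(G)-\Phi(N_0))}{\sqrt k},
\]
and Corollary~\ref{cor:blocks} gives \eqref{eq:step} with $N=N_0$.

\smallskip
From now on, $m>25$ and $\phi(G)\ge A_m$. Let $\Delta$ be the set of points affected by $\phi$, and write $|\Delta|=mb$. Since $O_1\subseteq\Delta$, we have $b\ge1$.

\smallskip
\noindent{\em Case 2: $\sqrt k\log(1+m/k)\le2\sqrt b$.} The orbit of an affected point $i$ splits into $[\phi(G):\phi(G_i)]$ orbits of $N_0$, all of the same size. By Theorem~\ref{thm:index}, there are at least $m$ of them. So $\Phi(G)-\Phi(N_0)\ge m\sqrt b/4$ by Lemma~\ref{lem:drop}, and
\[
\frac m2\log\Big(1+\frac mk\Big)\le\frac{m\sqrt b}{\sqrt k}\le\frac{4(\Phi(G)-\Phi(N_0))}{\sqrt k}.
\]
Corollary~\ref{cor:blocks} with $s=m$ gives \eqref{eq:step} with $N=N_0$.

\smallskip
\noindent{\em Case 3: $\sqrt k\log(1+m/k)>2\sqrt b$.} In this case
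\begin{equation}\label{eq:case3}
b<m/4\quad\text{and}\quad2\sqrt b<m/\sqrt k.
\end{equation}
For $i\in\Delta$, we have $[\phi(G):\phi(G_i)]\le|\Delta|<\binom m2$. By Theorem~\ref{thm:index}, $\phi(G_i)$ has a unique fixed point $j(i)\in[m]$. Uniqueness gives $j(gi)=\phi(g)j(i)$. The fibers $\Delta_1,\ldots,\Delta_m$ of $j$ are therefore blocks of size $b$, which $G$ permutes according to $\phi$.

Let $O$ be an unaffected orbit. The map $\phi$ factors through the action of $G$ on $O\cup O_1$. This action has degree at most $2|O_1|<m^2/2$, because $O_1$ is a largest orbit. Since $m>2+\log_2(m^2/2)$, Theorem~\ref{thm:babai} gives $\phi(G_{(O)})\ge A_m$. If two normal subgroups of $G$ have images containing $A_m$, then so does their intersection, since it contains their commutator and $A_m$ is perfect. Hence $\phi(G_{(\Omega\setminus\Delta)})\ge A_m$, and \eqref{eq:hyp} holds.

Take $N=G_{(\Delta)}$. Every $G$-orbit in $\Delta$ has at least $m$ points, so $\Phi(G)-\Phi(N)\ge mb/2$. By \eqref{eq:case3},
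\[
\log\big(2(b!)^3\big)\le4b^{3/2}\le\frac{2mb}{\sqrt k}\le\frac{4(\Phi(G)-\Phi(N))}{\sqrt k}.
\]
Proposition~\ref{prop:split} now gives \eqref{eq:step}. In every case $N$ splits the orbit $O_1$, so it has more orbits than $G$.
\end{proof}

\subsection{Lower Bounds}

Let $b\ge2$ satisfy $b(b-1)\le k$. Let $e_0$ and $e_1$ be the sums of $k^{\ell(g)}$ over the even and the odd $g\in S_b$, respectively. The generating function for cycles gives
\begin{equation}\label{eq:evenodd}
e_0+e_1=\prod_{j=0}^{b-1}(k+j)\quad\text{and}\quad e_0-e_1=\prod_{j=0}^{b-1}(k-j).
\end{equation}
Thus $\lambda:=e_1/e_0=\tanh\big(\sum_{j<b}\artanh(j/k)\big)$. The function $\tanh$ is subadditive on $[0,\infty)$, and $\tanh u\ge0.9u$ on $[0,1/2]$. Hence
\begin{equation}\label{eq:lambda}
0.9\,\frac{b(b-1)}{2k}\le\lambda\le\frac{b(b-1)}{2k}\le\frac12.
\end{equation}

\begin{proposition}\label{prop:code}
For every $r\ge1$, there is a group $G$ with $A_b^r\le G\le S_b^r$, acting on $br$ points, such that
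\[
T(G)\ge\tfrac14e^{\lambda r/36}.
\]
The same bound holds for the lumped process.
\end{proposition}

\begin{proof}
The bound is trivial if $\lambda r<1$. Otherwise, $R=\lfloor r\log_2(1+\lambda)\rfloor-1$ is nonnegative. Let $\Cc\le\F_2^r$ be the kernel of an $R\times r$ binary matrix, to be chosen below. Let $G$ consist of the elements of $S_b^r$ whose vector of parities lies in $\Cc$. We apply Lemma~\ref{lem:bottleneck} to the normal subgroup $A=A_b^r$.

Let $S\subseteq[r]$ contain each index independently with probability $\lambda$, and let $\Cc_S$ be the space of codewords supported in $S$. Write $|u|$ for Hamming weight. Since $|\Cc_S|\ge2^{|S|-R}$,
\[
\frac1{\pi^*(A)}=\sum_{u\in\Cc}\lambda^{|u|}=\E|\Cc_S|\ge2^{-R}(1+\lambda)^r\ge2.
\]

Now draw $g$ from $\pi^*(\cdot\mid A)$ and a uniform $x\in X_g$. The restrictions of $x$ to the $r$ blocks are independent, and each takes the value $y\in[k]^b$ with probability $|(A_b)_y|/e_0$. By \eqref{eq:evenodd}, there are $e_0-e_1$ words $y$ with distinct colors, and these have trivial stabilizer. So the set of blocks with a repeated color has the law of $S$. Every element of $G_x$ is trivial on the other blocks. Therefore the dual chain leaves $A$ with probability at most $\Prob(\Cc_S\ne0)$.

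For a uniformly random matrix and a fixed $S$, a union bound shows that $\Cc_S\ne0$ with probability at most $\min\{1,2^{|S|-R}\}\le2^{(|S|-R)/2}$. Hence some matrix satisfies
\[
\Prob(\Cc_S\ne0)\le2^{-R/2}\big(1+(\sqrt2-1)\lambda\big)^r\le2\bigg(\frac{(1+(\sqrt2-1)\lambda)^2}{1+\lambda}\bigg)^{r/2}.
\]
As $\lambda\le1/2$, the last fraction equals
\[
1-(3-2\sqrt2)\frac{\lambda(1-\lambda)}{1+\lambda}\le1-\frac\lambda{18}.
\]
So Lemma~\ref{lem:bottleneck} applies with $\epsilon=2e^{-\lambda r/36}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:solvable}]
Apply Proposition~\ref{prop:step} repeatedly. The number of orbits increases each time, so we reach the trivial group in at most $n-1$ steps. The exponents telescope, and
\[
\sqrt{T(G)}\le e^{10\Phi(G)/\sqrt k}\big(1+(n-1)n^2\big)\le n^3e^{10n/\sqrt k}.
\]
Subgroups of a solvable group are solvable, so in that case $\sqrt{T(G)}\le n^3e^{8n/k}$. This proves the upper bounds.

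For the lower bounds, any unused points of $\Omega$ are left fixed. First let $G$ be generated by a $p$-cycle, where $p$ is a prime in $(n/2,n]$, and let $A=G\setminus\{1\}$. Then $\pi^*(A)\le1/2$, because $(p-1)k\le k^p$. From $A$, the next word is constant on the cycle, so the dual chain leaves $A$ with probability $1/p$. Lemma~\ref{lem:bottleneck} gives $T(G)\ge p/2\ge n/4$.

Next, use Proposition~\ref{prop:code} with $b=2$ and $r=\lfloor n/2\rfloor\ge n/3$. Here $G$ is abelian and $\lambda=1/k$, so $T(G)\ge\frac14e^{n/(108k)}$.

Finally, let $b$ be the largest integer with $b(b-1)\le k$. Then $b-1\ge(b+1)/3>\sqrt k/3$. If $b>n$, then $k\ge n^2$ and the exponential bound in Theorem~\ref{thm:main} is trivial. Otherwise take $r=\lfloor n/b\rfloor\ge n/(2b)$. By \eqref{eq:lambda},
\[
\frac{\lambda r}{36}\ge\frac{0.9\,n(b-1)}{144k}\ge\frac n{480\sqrt k},
\]
and Proposition~\ref{prop:code} gives the remaining lower bound.

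The statements about mixing times follow from Lemma~\ref{lem:mix}. Lumping does not increase the relaxation time or the mixing time, and all our lower bounds came from Lemma~\ref{lem:bottleneck}. So the results hold for the lumped process too.
\end{proof}

Corollary~\ref{cor:threshold} follows at once.

\section{Application to Unlabeled Graphs and Parking Functions}\label{sec:apps}

\subsection{Random Graphs with a Given Automorphism}

We will apply \eqref{eq:key} along a chain of vertex stabilizers. To bound $\rho$, we must show that a vertex fixed by $h$ is rarely equivalent to another vertex in a random $h$-invariant graph. The bound has to hold for every $h$, including those with very few cycles.

\begin{lemma}\label{lem:invariant}
Let $h$ be a permutation of a finite set $V$. Suppose that $h$ fixes a vertex $v$ and every vertex of a set $F\not\ni v$, where $|F|=4+j$ and $j\ge0$. Let $\Gamma$ be the random graph on $V$ in which each $h$-orbit of pairs is present independently with probability $p\in[1/3,1/2]$. Write $u\sim v$ if some automorphism of $\Gamma$ fixes $F$ pointwise and maps $v$ to $u$. Then
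\[
\sum_{u\ne v}\Prob(u\sim v)\le C(5/9)^j.
\]
\end{lemma}

\begin{proof}
Only vertices of $U=V\setminus(F\cup\{v\})$ contribute. Let $F'$ be a $j$-element subset of $F$. If $u\sim v$, then $u$ and $v$ have the same neighbors in $F'$, an event of probability $(p^2+(1-p)^2)^j\le(5/9)^j$. Also $u\sim v$ holds in $\Gamma-F'$, and these two events are independent. So we may assume that $j=0$.

Let $c$ be the number of cycles of $h$ on $U$, and let $u$ lie in a cycle $Z$ of length $q$. We prove that
\begin{equation}\label{eq:two}
\Prob(u\sim v)\le Cc^{-8}\quad\text{and}\quad\Prob(u\sim v)\le Cc^2q^{-3/2}.
\end{equation}
Their geometric mean with weights $1/3$ and $2/3$ is at most $C/(cq)$. Summing over the $q$ vertices of each of the $c$ cycles then proves the lemma. Note that a fixed vertex is adjacent to all or none of each cycle.

\smallskip
\noindent{\em The first bound.} We may assume that $c$ is large. The {\em type} of a vertex outside $F$ is its set of neighbors in $F$. Types are constant on cycles and independent between cycles, and each of the $16$ types has probability at least $3^{-4}$. Outside an event of probability $Ce^{-c/C}$, every type is taken by at least $c/200$ cycles other than $Z$.

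If $u\sim v$, then for each type, $u$ and $v$ have equally many neighbors of that type. Condition on all edges except those joining $v$ to $U\setminus Z$. This determines the types and the $16$ counts for $u$. The $16$ counts for $v$ are conditionally independent. Each is a constant plus a sum $\sum_D|D|\eta_D$ over the cycles $D\ne Z$ of that type, with independent Bernoulli variables $\eta_D$. By Theorem~\ref{thm:LO}, all $16$ counts match with probability at most $Cc^{-8}$.

\smallskip
\noindent{\em The second bound.} We may assume that $q$ is large. We work in $\Gamma-F$. Identify $Z$ with $\Z_q$ so that $u=0$ and $h(z)=z+1$. Let $\xi_z$ indicate whether $0$ and $z$ are adjacent. Thus $\xi_0=0$, $\xi_z=\xi_{-z}$, and the $\xi_z$ with $1\le z\le q/2$ are independent. Put
\[
a_0=\sum_{z\in\Z_q}\xi_z,\qquad a_s=\sum_{z\in\Z_q}\xi_z\xi_{z-s}\quad(s=1,2).
\]
Condition on all edges that are not inside $Z$. If $u\sim v$, then $u$ and $v$ have the same degree, and this determines $a_0$. The number of common neighbors of $v$ and a vertex $y\in U$ depends only on the cycle containing $y$, and it depends on $\xi$ only through $a_0$. So these numbers lie in a known set of size at most $c$. If $u\sim v$, then for $s=1,2$ the number of common neighbors of $u$ and the vertex $s\in Z$ lies in the same set. This number is $a_s$ plus a known constant. Hence $(a_0,a_1,a_2)$ must lie in a known set of at most $c^2$ points.

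It remains to show that $(a_0,a_1,a_2)$ takes each value with probability at most $Cq^{-3/2}$. Call $z=5i-2$ a {\em center} for $1\le i\le(q-1)/10$. The centers and their negatives are at cyclic distance at least $5$ from each other. Given all the independent bits $\xi_z$ other than those at the centers,
\[
(a_0,a_1,a_2)=\text{constant}+2\sum_{z\text{ a center}}\xi_z\,w_z,\qquad
w_z=(1,\ \xi_{z-1}+\xi_{z+1},\ \xi_{z-2}+\xi_{z+2}).
\]
The vectors $w_z$ are independent. Outside an event of probability $Ce^{-q/C}$, each of $(1,0,0)$, $(1,1,0)$ and $(1,0,1)$ occurs as $w_z$ for at least $q/C$ centers. Condition also on the bits at all remaining centers. The three vectors are linearly independent, so a value of $(a_0,a_1,a_2)$ determines three independent binomial variables, each with at least $q/C$ trials. Each takes a given value with probability at most $Cq^{-1/2}$. This proves \eqref{eq:two}.
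\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $G^{(t)}$ be the subgroup of $G$ fixing the vertices $1,\ldots,t$, with $G^{(t)}=1$ for $t\ge m$. Fix $r+2\le t<m$. The index $[G^{(t)}_x:G^{(t+1)}_x]$ is the size of the $G^{(t)}_x$-orbit of the vertex $v=t+1$.

Let $h\in G^{(t+1)}$, and let $x\in X_h$ be uniform. Define a graph $\Gamma$ on $V=\{r-1,\ldots,m\}$ by joining $y$ and $y'$ when the $r$-set $\{1,\ldots,r-2,y,y'\}$ has color at most $\lfloor k/2\rfloor$. This graph has the law in Lemma~\ref{lem:invariant}, with $p=\lfloor k/2\rfloor/k$ and $F=\{r-1,\ldots,t\}$. Every element of $G^{(t)}_x$ induces an automorphism of $\Gamma$ that fixes $F$ pointwise. Hence
\[
\rho\big(G^{(t)},G^{(t+1)}\big)\le1+C(5/9)^{t-r-2}.
\]
The product of these bounds over all $t\ge r+2$ is at most an absolute constant. Each index $[G^{(t)}:G^{(t+1)}]$ is at most $m$, so iterating \eqref{eq:key} gives
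\[
\sqrt{T(G^{(r+2)})}\le C(1+m\sqrt m).
\]
By \eqref{eq:index}, $T(G)\le m^{r+2}\,T(G^{(r+2)})\le Cm^{r+5}$. For graphs we take $r=k=2$ and $n=\binom m2$, and \eqref{eq:spectral} gives $t_{\mix}=O(m^9)$.
\end{proof}

\subsection{Consequences for Parking Functions}

Recall that $x\in[n]^n$ is a parking function if its $i$th smallest entry is at most $i$ for every $i$.

\begin{proof}[Proof of Corollary~\ref{cor:parking}]
We follow \cite[Section~5]{FP26}. By Pollak's argument, adding a constant modulo $n+1$ to all entries defines a bijection $\PF_n\times\Z_{n+1}\to[n+1]^n$. It commutes with $S_n$, acting trivially on $\Z_{n+1}$. So for any $G\le S_n$, the Burnside kernel on $[n+1]^n$ is the tensor product of the Burnside kernel on $\PF_n$ with the kernel that draws a uniform element of $\Z_{n+1}$. The two processes therefore have the same relaxation time. Apply Theorems~\ref{thm:main} and~\ref{thm:solvable} with $k=n+1$.
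\end{proof}

\end{document}
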